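# Two-scale dispersal in the multitype contact process: coexistence of any number of species

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the multitype contact process, species compete for a single resource, the empty sites of the lattice. When they share a dispersal kernel, the species with the largest birth to death ratio has been expected to exclude the others. We prove that there is no bound on the number of species that can coexist. In every dimension, we construct one symmetric dispersal kernel such that, for every $n$, there is an open set of birth and death rates for which $n$ species coexist. For a given $n$, the kernel can be taken of finite range: a small fixed fraction of the offspring go to a nearest neighbor and the others are spread over a large box. The underlying mechanism is that species living at very different time scales compete less than species living at the same time scale.

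## 1. Introduction

The multitype contact process with $n$ species is the Markov process $\eta_t:\mathbb Z^d\to\{0,1,\dots,n\}$, where 0 means empty, with transition rates

$$c_{0\to i}(x,\eta)=\beta_i\sum_y p(x-y)\,\mathbf 1\{\eta(y)=i\},\qquad c_{i\to0}(x,\eta)=\delta_i .$$

The dispersal kernel $p$ is a symmetric probability distribution shared by all the species. Sites are identical, no particle can displace another, and a species is described by its two rates. We say that the species *coexist* if there is a translation invariant stationary distribution under which, almost surely, each of them has positive density.

Neuhauser [13] introduced the two-species model and proved that, for equal death rates, a supercritical species with the larger birth rate wins. She conjectured that in general the larger ratio $\beta_i/\delta_i$ wins. This is the prediction of the mean-field equations and of the competitive exclusion principle; see Durrett's survey [7]. Later work gives complete convergence for equal death rates [12] and a sufficient condition for survival for unequal ones [14]. Simulations [4] show that two species with the same ratio but different time scales are not equivalent in finite systems.

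Proofs of coexistence on an open set of rates have used an additional ingredient, such as a heterogeneous habitat [11], seasons [2], fires together with different kernels [1], or a tree in place of the lattice [3]. Tilman's mean-field model [15] supports any number of species, but there superior competitors displace inferior ones. The closest work is by Lanchier [10], who proved that two species coexist on a graph made of patches joined by long edges. One species specializes in the short edges and the other in the long edges, which he interprets as two resources. This raises the question of how many species a homogeneous habitat can support when none of them specializes.

We keep two spatial scales, but put both in the common kernel. Let $\varphi_R$ be the uniform distribution on $[-R,R]^d\cap\mathbb Z^d$ and set

$$p_{\theta,R}(x)=\frac{\theta}{2d}\,\mathbf 1\{|x|=1\}+(1-\theta)\,\varphi_R(x).$$

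**Theorem 1.** *Let $d\ge1$. There is $\theta_0>0$ such that the following holds for all $\theta\in(0,\theta_0)$ and all $n\geq 2$. There are a nonempty open set of rates $(\beta_i,\delta_i)_{i\le n}$ and an integer $R_0$ such that the $n$ species coexist for these rates and the kernel $p_{\theta,R}$ whenever $R\ge R_0$.*

Thus an arbitrarily small amount of local dispersal removes the limit on diversity predicted by the mean-field equations. The range in Theorem 1 depends on $n$. Adding further scales to the kernel removes this dependence and gives our main result.

**Theorem 2.** *Let $d\ge1$. There is a symmetric dispersal kernel on $\mathbb Z^d$ such that, for every $n\geq 2$, the set of rates for which $n$ species coexist has nonempty interior.*

The kernel in Theorem 2 has infinite range. Our proofs do not cover the purely nearest neighbor kernel, and we do not know whether one finite range kernel can work for all $n$.

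We work near the critical point. There the population consists of sparse families, founded by long-range births and grown by local births. The densities approximately follow a Lotka–Volterra system whose coefficients measure how much one family loses to another (Section 2). The key fact is that two families with very different speeds lose less, in total, than two families with the same speed. The difference first appears at fifth order in the local birth rate (Section 3). Because it persists as the ratio of speeds diverges, any number of species can be given separate time scales.

With three or more species the monotonicity of the two-species process is not available. We use instead Volterra's Lyapunov function [8] and a block construction [5], a combination developed by Durrett [6] for particle systems with fast stirring (Sections 4 and 5). Section 6 shows that the key inequality survives the addition of new scales.

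## 2. The multitype contact process with immigration

A *rate function* is a symmetric, finitely supported function $q:\mathbb Z^d\to[0,\infty)$. A *$q$-family* is a contact process $\zeta_s$ with death rate 1 and birth rates $q(x-y)$, started from one space-time point, its *seed*, and equipped with its own graphical representation [9]. Its *cluster* is the set of space-time points that it occupies, and its *area* is $\mathcal A=\int|\zeta_s|\,ds$. Its *attempts* are the seed and the tips of the arrows that start in the cluster. Let $N$ be the number of attempts and $\chi=\chi(q)=E\mathcal A\ge1$. We call $q$ *subcritical* if $\chi<\infty$.

Since $E|\zeta_s|$ is submultiplicative, $q$ is subcritical exactly when $E|\zeta_s|<1$ for some $s$, and $E|\zeta_s|$ then decays exponentially. This condition persists for $\lambda q$ with $\lambda$ in some interval $[1,\lambda_0]$. The range being finite, the lifetime, the number of visited sites, $\mathcal A$ and $N$ have moments of all orders, uniformly on this interval. Also $\chi(\lambda q)$ is continuous there.

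A family of *speed* $\delta$ has all its rates multiplied by $\delta$. Its area is measured in its own time, that is, multiplied by $\delta$. Independent families are *run together* as follows. Each particle follows the arrows and death marks of its own family, and an attempt fails if its target is occupied by a particle of any family. Each family then occupies part of its cluster and *loses* the rest.

Let $F$ have speed 1 and seed $(0,0)$, and let $F'$ have speed $\alpha$ and seed $(x,s)$. Define

$$\Gamma_q(\alpha)=\alpha\sum_x\int_{\mathbb R}E\,[\text{area lost by $F$ when run with $F'$}]\,ds,\qquad \sigma_q(\alpha)=\Gamma_q(\alpha)+\Gamma_q(1/\alpha).\tag{1}$$

The family $F$ loses nothing unless the cluster of $F'$ covers one of its attempts. Integrated as in (1), the probability that $F'$ covers a given point is $\chi$. Hence $0<\Gamma_q(\alpha)\le\chi E[N\mathcal A]$.

**Definition 2.1.** *A subcritical rate function $q$ is separating if $\limsup_{\alpha\to\infty}\sigma_q(\alpha)<\sigma_q(1)$.*

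**Lemma 2.2.** *If $q$ is separating then, for every $n$, there are $\delta_1,\dots,\delta_n>0$ such that the matrix $(\sigma_q(\delta_j/\delta_i))_{i,j\le n}$ is positive definite.*

*Proof.* Choose $\gamma>0$ and $K>1$ such that $\sigma_q(\alpha)\le\sigma_q(1)-\gamma$ for $\alpha\ge K$. Color each pair of integers $k<l$ by the integer part of $2n\sigma_q(K^{l-k})/\gamma$. Ramsey's theorem gives $n$ powers of $K$ for which all the off-diagonal entries lie in one interval $[s,s+\gamma/2n]$ with $0\le s\le\sigma_q(1)-\gamma$. The matrix is then within $\gamma/2$, in operator norm, of $(\sigma_q(1)-s)\,\mathrm{Id}+s\,\mathbf 1\mathbf 1^{T}$. $\square$

Fix a subcritical $q$, speeds $\delta_i$, and $\lambda_i\in[1,\lambda_0]$. Given measurable functions $h_i:\mathbb R\to[0,M]$, the *local process* with immigration $h$ has rates

$$c_{0\to i}(x,\eta)=\delta_i\Big(h_i(t)+\lambda_i\sum_yq(x-y)\mathbf 1\{\eta(y)=i\}\Big),\qquad c_{i\to0}(x,\eta)=\delta_i .$$

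An *entire law* is a collection $(\mu_t)_{t\in\mathbb R}$ of translation invariant probability measures that solves the forward equation of this process on cylinder functions. Write $u_i(t)=\mu_t(\eta(0)=i)$ and $\chi_i=\chi(\lambda_iq)$. Let $S_i$ have density $\delta_iE|\zeta_{\delta_is}|/\chi_i$ on $(0,\infty)$, where $\zeta$ is a $\lambda_iq$-family.

**Lemma 2.3.** *Every entire law satisfies $u_i(t)\le1-\exp(-\chi_i\sup h_i)$ and*

$$u_i(t)=\chi_i\,Eh_i(t-S_i)-\sum_j\iint h_i(t-s)\,h_j(t-s')\,\gamma_{ij}(ds,ds')+O(M^3).\tag{2}$$

*The measures $\gamma_{ij}$ do not depend on $h$ and have bounded first moments. The mass of $\gamma_{ij}$ equals $\Gamma_q(\delta_j/\delta_i)$ when $\lambda_i=\lambda_j=1$, and tends to this value as $\lambda_i,\lambda_j\downarrow1$. For constant $h$, the probability of any cylinder event is a polynomial of degree two in $h$ up to $O(M^3)$.*

*Proof.* The rates are bounded and have finite range, so the forward equation has a unique solution from any initial law. Therefore $\mu_t$ is the law of the following process, started from $\mu_{t_0}$ at any time $t_0<t$. Each initial particle of type $i$ is the seed of a $\lambda_iq$-family of speed $\delta_i$. So is each point of a Poisson process of intensity $\delta_ih_i(s)\,ds$ on each site. All the families are run together, first keeping only the seeds in a finite box and then letting the box grow.

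The number of Poisson clusters of type $i$ covering $(0,t)$ is Poisson with mean at most $\chi_i\sup h_i$. The expected number of initial clusters covering it tends to 0 as $t_0\to-\infty$. This gives the first bound.

Let $I$ be the indicator of a cylinder event at time $t$ that fails for the empty configuration. Call a family a *root* if its cluster meets, at time $t$, the sites on which the event depends. Call two families *linked* if their clusters intersect. Then $I$ is determined by the linked components of the roots. Write $I(F)$ and $I(F,F')$ for its value when only these families are present. Summing over Poisson families, set

$$I_1=\sum_FI(F),\qquad I_2=\sum_{\{F,F'\}}\big[I(F,F')-I(F)-I(F')\big].$$

Let $I_3$ count the ordered triples of distinct Poisson families in which each member is a root or is linked to an earlier member.

The expected number of Poisson families linked to a given cluster is at most $CM$ times its number of visited sites times one plus its lifetime. The Mecke formula therefore gives $EI_3=O(M^3)$. It also expresses $EI_1$ and $EI_2$ as convergent integrals that are linear and quadratic in $h$. By the same bound, the probability that an initial family is within two links of a root tends to 0 as $t_0\to-\infty$. Indeed, this requires a chain of at most three families, one of which lives for a time at least $(t-t_0)/3$.

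Outside that event, $|I-I_1-I_2|\le4I_3$. If $I_3=0$, the components of the roots have at most two members in all, and $I=I_1+I_2$. If $I_3>0$, the families in each nonzero term of $I_1$ or $I_2$ extend to a triple counted by $I_3$. Letting $t_0\to-\infty$ gives the expansion of any cylinder event.

For the event $\{\eta(0)=i\}$, we have $EI_1=\chi_iEh_i(t-S_i)$. Also $-I_2$ counts the ordered pairs $(F,F')$ such that $F$ has type $i$ and loses $(0,t)$ when run with $F'$. This defines $\gamma_{ij}$, with $s$ and $s'$ the ages of the two families. By translation invariance, its mass is the integral (1) for families with rate functions $\lambda_iq$ and $\lambda_jq$. The limit follows by dominated convergence. $\square$

## 3. Competition between two time scales

In this section $q=q_b=b\,\mathbf 1\{|x|=1\}$, and $\sim$ denotes nearest neighbors.

**Proposition 3.1.** *The rate function $q_b$ is separating for all sufficiently small $b>0$.*

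Consider two types with $\lambda_1=\lambda_2=1$ and speeds $\delta_1=1+t$, $\delta_2=1-t$, where $|t|<1$. Take a translation invariant stationary law of the local process with constant immigration $(h_1,h_2)$. For finite sets $A$ and $B$, use Lemma 2.3 to expand the probability of seeing type 1 on $A$ and type 2 on $B$. Let $c(A|B)$ be the coefficient of $h_1h_2$, which is 0 if the sets intersect. Let $\rho(A)$ be the coefficient of $h_1$ when $B=\varnothing$, with $\rho(\varnothing)=0$. We write $xy$ for $\{x,y\}$. Then

$$\rho(x)=\chi,\qquad \sigma_q(\delta_2/\delta_1)=-c(x|\varnothing)-c(\varnothing|x).$$

The integral formulas in the proof of Lemma 2.3 show that $\rho$ and $c$ are invariant under lattice symmetries. They also give $\rho\le\chi$ and $|c|\le\max(\chi^2,\chi E[N\mathcal A])$.

Put $A^{a,v}=(A\setminus a)\cup v$. Comparing coefficients in the stationary equations gives

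$$|A|\,\rho(A)=\mathbf 1\{|A|=1\}+b\sum_{a\in A}\sum_{v\sim a}\big[\rho(A^{a,v})-\rho(A\cup v)\big]\tag{3}$$

and, for disjoint $A$ and $B$,

$$\delta_1\sum_{a\in A}E_a(A|B)+\delta_2\sum_{a\in B}E_a(A|B)=0.\tag{4}$$

Here, for $a\in A$,

$$E_a(A|B)=-c(A|B)+\mathbf 1\{A=a\}\big(\rho(B)-\rho(B\cup a)\big)+b\sum_{v\sim a}\big[c(A^{a,v}|B)-c(A\cup v|B)-c(A^{a,v}|B\cup a)\big],$$

and the definition for $a\in B$ is symmetric.

After division by $\delta_1|A|+\delta_2|B|$, equation (4) bounds each unknown by its source term plus $6db$ times the supremum of the unknowns. For small $b$ this is a contraction, uniformly in $t$. All the error terms below are uniform in $t$ and in the sets.

We first study $t=0$. In that case set $J(A|B)=\sum_{a\in A}E_a(A|B)$, so that $J(B|A)=-J(A|B)$ by (4). A *path* is a triple $y\sim x\sim z$ with $y\ne z$. We set $g=0$ if it is straight and $g=1$ if it is bent. In the second case $y$ and $z$ have a second common neighbor.

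**Lemma 3.2.** *Unless $A\cup B$ is a path, $J(A|B)=O(b^3\min(|A|,|B|))$. For a path, up to $O(b^4)$,*

$$\chi^{-2}J(yz|x)=-\frac{2b^2}9+\frac{26+10g}{27}\,b^3,\qquad \chi^{-2}J(xz|y)=\frac{b^2}9-\frac{17+5g}{27}\,b^3 .$$

*Proof.* We have $J=0$ if one set is empty. The same holds if both sets are singletons, by the reflection that exchanges them.

For nonempty sets, possibly intersecting, let $\hat c(A|B)=c(A|B)-\rho(A)\rho(B)$. By (3), the sum of the $E_a$ over $A$ is unchanged when $E_a$ is replaced by

$$\hat E_a=-\hat c(A|B)-\mathbf 1\{A=a\}\,\rho(B\cup a)+b\sum_{v\sim a}\big[\hat c(A^{a,v}|B)-\hat c(A\cup v|B)-c(A^{a,v}|B\cup a)\big].\tag{5}$$

The same holds for $B$. Thus $J=\sum_{a\in A}\hat E_a=-\sum_{a\in B}\hat E_a$.

Let $\ell(S)$ be the least number of edges in a connected subgraph containing $S$. Moving one point to a neighbor lowers $\ell$ by at most one, and $\ell(A\cup B)\le\ell(A^{a,v})+\ell(B\cup a)+1$. Induction on $m$ in (3) and (5) now shows that $\rho(A)=O(b^m)$ when $\ell(A)\ge m$, and that $\hat c(A|B)$ and $\hat E_a$ are $O(b^m)$ when $\ell(A\cup B)\ge m$. Taking $m=3$ proves the first assertion.

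For the rest of this proof, divide $\rho$ by $\chi$, and divide $\hat c$, $\hat E$ and $J$ by $\chi^2$. One simplification occurs when $A=a$. Let $S=B\cup a$, and let $k$ be the number of neighbors of $a$ in $B$. The second term of (5) and the product part of its last term add up to

$$-\big(\chi^{-1}+(2d-k)b\big)\rho(S)=-\big(1-kb+O(b^2)\big)\rho(S),$$

because $\chi=1+2db\chi+O(b^2)$ by (3). From (3) and (5), up to $O(b^3)$,

$$\rho(xy)=b-b^2,\qquad\rho(yz)=(1+g)b^2,\qquad\hat c(x|y)=-2b+3b^2,\qquad\hat c(y|z)=-3(1+g)b^2 .$$

Next, up to $O(b^4)$, we have $(3+4b-2gb)\rho(xyz)=2b\rho(xy)+2b\rho(yz)$. Hence

$$\rho(xyz)=\tfrac23b^2+\tfrac19(10g-8)b^3 .$$

Write $X=\hat c(yz|x)$ and $Y=\hat c(xz|y)$. Up to $O(b^4)$, formula (5) for $(yz|x)$ reads

$$\begin{aligned}\hat E_x&=-X-(1-2b)\rho(xyz)-2b\rho(yz),\\ \hat E_y=\hat E_z&=-X-b\,[\rho(xz)-\rho(xyz)]+gb\,(Y-b^2),\end{aligned}$$

and for $(xz|y)$ it reads

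$$\begin{aligned}\hat E_y&=-Y-(1-b)\rho(xyz)-b(1-b)\rho(xz)+gbY,\\ \hat E_x&=-Y+b\,[\hat c(z|y)-2Y-\rho(xy)]-b\,[\rho(yz)-\rho(xyz)],\\ \hat E_z&=-Y+b\,[\hat c(x|y)-Y-X-\rho(yz)]+gbX .\end{aligned}$$

The terms with an explicit factor $g$ come from the second common neighbor. In each group the three quantities add up to zero, so $X=-\frac89b^2+O(b^3)$ and $Y=-\frac{14}9b^2+O(b^3)$. Finally,

$$3J(yz|x)=\hat E_y+\hat E_z-2\hat E_x,\qquad 3J(xz|y)=\hat E_x+\hat E_z-2\hat E_y .$$

The leading terms $-X$ and $-Y$ cancel in these combinations, and substitution gives the result. $\square$

*Proof of Proposition 3.1.* Let $\Delta$ be the difference between $c$ at parameter $t$ and $c$ at parameter 0. It solves the homogeneous part of (4) with source $2tJ$. Let $\Theta(S)$ be the sum of $\Delta(A|B)$ over all the splittings $S=A\sqcup B$. Then

$$\sigma_q(\delta_2/\delta_1)-\sigma_q(1)=-\Theta(x).$$

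*Step 1: reduction to paths.* We claim that $E_x(x|y)=E_y(x|y)=0$ for $x\sim y$ and every $t$. Sum $E_x(x|y)$ over the neighbors $y$ of $x$, and do the same for $E_x(y|x)$. The two sums agree, as one sees by exchanging $v$ and $y$ and using $c(x|y)=c(y|x)$. Lattice symmetry then gives $E_x(x|y)=E_x(y|x)=E_y(x|y)$, and the claim follows from (4).

Hence (4) holds without the weights $\delta_i$ for every splitting of a site or of an edge. Summing over the splittings,

$$\Theta(x)=2db\,[\Theta(x)-\Theta(xy)],\qquad\Theta(xy)=b\,[\Theta(x)-\Theta(xy)]+b\sum_{z\sim x,\,z\ne y}[\Theta(yz)-\Theta(xyz)].$$

Therefore, summing over ordered pairs of distinct neighbors of $x$,

$$-\Theta(x)=(1+O(b))\,b^2\sum_{y,z}\,[\Theta(yz)-\Theta(xyz)].\tag{6}$$

*Step 2: computation on paths.* Since $\delta_1|A|+\delta_2|B|\ge2\min(|A|,|B|)$, Lemma 3.2 and the contraction give $\Delta=O(b^2)$. Using the equation once more, $\Delta=O(b^3)$ except on paths that carry both types. Set

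$$V=\frac{2tb^2}{9(3+t)},\qquad V'=-\frac{2tb^2}{9(3-t)} .$$

Up to $O(b^3)$,

$$\Delta(xz|y)=V,\qquad\Delta(yz|x)=-2V,\qquad\Delta(y|xz)=V',\qquad\Delta(x|yz)=-2V'.$$

By Lemma 3.2, $J(yz|x)+2J(xz|y)=-\frac8{27}b^3+O(b^4)$. Substituting these values into the equation for $\Delta$, we get, up to $O(b^4)$,

$$\begin{aligned}(3+t)\,[\Delta(yz|x)+\Delta(xz|y)+\Delta(xy|z)]&=-\tfrac{16}{27}tb^3+2(1+t)b\,(V'-2V)-4gtbV,\\ 3\Delta(xyz|\varnothing)&=2bV,\\ \Delta(yz|\varnothing)&=-(1+g)bV,\\ 2\Delta(y|z)&=(1+g)b\,[(1+t)(2V'-V)+(1-t)(2V-V')].\end{aligned}$$

The remaining splittings are obtained by changing $t$ to $-t$, which exchanges $V$ and $V'$. Adding them all gives, up to $O(b^4)$,

$$\Theta(yz)=-\frac{4(1+g)\,t^2b^3}{9-t^2},\qquad\Theta(xyz)=-\frac{16\,t^2b^3\,[3+t^2+g(9+t^2)]}{9\,(9-t^2)^2}.$$

By (6),

$$\sigma_q(\delta_2/\delta_1)-\sigma_q(1)=-\frac{4t^2b^5}{9(9-t^2)^2}\sum_{y,z}\big[69-13t^2+g\,(45-13t^2)\big]+O(b^6).$$

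Each bracket is at least 56, and the error is uniform in $t$. Letting $t\to-1$ proves the proposition. $\square$

## 4. The long-range limit

Fix a separating $q$, an integer $n$, and the speeds given by Lemma 2.2. Set

$$a_{ij}=\Gamma_q(\delta_j/\delta_i)/\chi,\qquad r_i=\sum_ja_{ij}.$$

There is $c_0>0$ such that $y\cdot ay\ge c_0|y|^2$ for all $y\in\mathbb R^n$. For small $\epsilon>0$, define $\lambda_i>1$ by $\lambda_i\chi(\lambda_iq)=(1+\epsilon r_i)\chi$. Then $\lambda_i\to1$ as $\epsilon\to0$. Let $U$ be uniform on $[-1,1]^d$ and independent of the $S_i$.

**Definition 4.1.** *A profile with switching time $t_0\in[-\infty,\infty)$ is a measurable collection $\mu_{\xi,t}$ such that, for almost every $\xi\in\mathbb R^d$, the map $t\mapsto\mu_{\xi,t}$ is an entire law with immigration*

$$h_i(\xi,t)=\epsilon\quad\text{for }t\le t_0,\qquad h_i(\xi,t)=\lambda_i\chi^{-1}Eu_i(\xi-U,t)\quad\text{for }t>t_0 .$$

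Given $Q=[-L,L]^d$, call $\xi$ *rich* at time $t$ if every $u_i(\cdot,t)$ has average at least $\chi\epsilon/2$ over $\xi+Q$. Call it *very rich* if every average is at least $2\chi\epsilon/3$.

**Proposition 4.2.** *There are $\epsilon>0$ and $L,T\ge1$ such that every profile has the following properties.*

*(a) If $t_0=0$, then $0$ is very rich at time $0$.*

*(b) If $0$ is rich at some time in $[0,T]$, then each of $\pm Le_1$ is very rich at some time in $[2T,3T]$.*

We first derive an approximate equation for $v=h/\epsilon$. Write $K_if(\xi,t)=Ef(\xi-U,t-S_i)$.

**Lemma 4.3.** *As $\epsilon\to0$, uniformly over profiles, we have $0\le v_i\le C$ and*

$$v_i=K_iv_i+\epsilon\,v_i\,(r-av)_i+o(\epsilon),\tag{7}$$

$$|v(\xi,t)-v(\xi',t')|\le o(1)\,(1+|\xi-\xi'|+|t-t'|).\tag{8}$$

*Moreover, $u_i=\chi\epsilon v_i+o(\epsilon)$ for almost every $\xi$ and all $t$.*

*Proof.* Let $y=\chi_i\sup h_i$. By Lemma 2.3, either $y\le\chi_i\epsilon$ or $y\le(1+\epsilon r_i)(1-e^{-y})$. Since $y/(1-e^{-y})\ge1+y/2$, we get $y=O(\epsilon)$ in both cases.

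Now (2) gives $v_i=K_iv_i+O(\epsilon)$ for $t>t_0$, and this is trivial for $t\le t_0$. The law of $(U,S_i)$ converges in total variation to a law with a density. Let $K$ be the corresponding operator. For fixed $m$, we then have $v_i=K^mv_i+o(1)$. By the central limit theorem in total variation, a shift of size at most one changes the kernel of $K^m$ by an arbitrarily small amount when $m$ is large. This proves (8).

Inserting (8) into the quadratic term of (2) gives

$$u_i=\chi_iEh_i(\xi,t-S_i)-\chi\epsilon^2v_i(av)_i+o(\epsilon^2).$$

The last assertion follows. Averaging in space and using (8) again gives (7) for $t>t_0$. For $t\le t_0$, it holds because $v=\mathbf 1$ and $r=a\mathbf 1$. $\square$

*Proof of Proposition 4.2.* Part (a) follows from Lemma 4.3. For (b), rescale space by $\sqrt\epsilon$ and time by $\epsilon$, so that $K_if(x,t)=Ef(x-\sqrt\epsilon U,t-\epsilon S_i)$. It suffices to find $L$ and $T$ in the new units. Below, $C$ and $c$ depend on neither $L$ nor $\epsilon$, while $o(1)$ refers to $\epsilon\to0$ with $L$ fixed. We prove the following statement.

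$(*)$ *If each $v_i(\cdot,0)$ has average at least $1/4$ over $x_0+Q$, where $|x_0|\le L$, then at some time in $[L,T]$ each $v_i$ has average at least $3/4$ over $Q$.*

To deduce (b), apply $(*)$ once to move the center to $\pm Le_1$. Then apply it repeatedly with this center until the time reaches $2T$.

We use a time average to turn (7) into a differential equation. For a bounded function $f$ and an integrable weight $W$, put

$$[f]_i(t)=\frac1\epsilon\,E\int_{t-\epsilon S_i}^t\int W(x)f(x,s)\,dx\,ds .$$

Its derivative is

$$\frac1\epsilon\int W\,(f-K_if)\,dx+\frac1\epsilon\int\big(EW(x+\sqrt\epsilon U)-W(x)\big)\,Ef(x,t-\epsilon S_i)\,dx.\tag{9}$$

If $f$ is a Lipschitz function of $v$, then (8) gives $[f]_i(t)=\tau_i\int Wf(\cdot,t)\,dx+o(1)$, where $\tau_i=ES_i\in[c,C]$.

*Step 1: a lower bound.* Let $W_0:\mathbb R^d\to[0,1]$ be smooth, equal to 1 on $x_0+Q$ and supported in $x_0+2Q$. With this weight and $f=v_i$, the expression (9) is bounded uniformly in $\epsilon$, by (7). Hence $\int W_0v_i\ge|Q|/8$ on an interval of times around 0 that does not depend on $\epsilon$.

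By (7), $v_i\ge(1-C\epsilon)K_iv_i-o(\epsilon)$. Iterate this inequality $\lfloor L/\epsilon\tau_i\rfloor$ times, starting from time $L$. The total delay converges to $L$ in probability. The displacement is independent of the delay. By the local limit theorem, its density converges uniformly to a Gaussian density with variance of order $L$. Therefore, uniformly in $x$,

$$v_i(x,L)\ge\exp\big(-CL-C|x|^2/L\big)-o(1).\tag{10}$$

*Step 2: the Lyapunov function.* Let $\nu=e^{-L^2}$ and

$$\psi(y)=y+\nu-1-\log(y+\nu)\ge0 .$$

Take the probability density $W(x)$ proportional to $\exp(-\sqrt{1+|x/L|^2})$, and write $\langle\cdot\rangle$ for integration against it. Set $\Lambda=\sum_i[\psi(v_i)]_i$. By (10), $\Lambda(L)\le C_1L$ for small $\epsilon$, where $C_1$ does not depend on $L$.

Since $\psi$ is convex, Jensen's inequality and (7) give

$$\psi(v_i)-K_i\psi(v_i)\le\psi'(v_i)(v_i-K_iv_i)=\epsilon\Big(v_i-1+\frac\nu{v_i+\nu}\Big)(r-av)_i+o(\epsilon).$$

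We have $\sum_i(v_i-1)(r-av)_i\le-c_0|v-\mathbf 1|^2$. Distinguishing whether $y+\nu\le\sqrt\nu$ or not, we also have

$$\frac\nu{y+\nu}\le\frac{C\,(1+\psi(y))}{L^2}.$$

Finally, $|EW(\cdot+\sqrt\epsilon U)-W|\le C\epsilon W/L^2$. Thus (9) yields, for small $\epsilon$,

$$\Lambda'\le-c_0\big\langle|v-\mathbf 1|^2\big\rangle+C(1+\Lambda)/L^2 .\tag{11}$$

Since $W\ge c/|Q|$ on $Q$, there is $\gamma>0$, independent of $L$, such that $\langle|v-\mathbf 1|^2\rangle<\gamma$ implies the conclusion of $(*)$. Choose $L$ so large that $C(1+C_1L)/L^2\le c_0\gamma/2$. From time $L$ on, as long as $\langle|v-\mathbf 1|^2\rangle\ge\gamma$, inequality (11) makes $\Lambda$ decrease at rate at least $c_0\gamma/2$. As $\Lambda\ge0$, this cannot last until time $T=L+1+2C_1L/(c_0\gamma)$. This proves $(*)$ once $\epsilon$ is fixed small enough. $\square$

## 5. Proof of Theorem 1

We prove a stronger statement, which will also be used for Theorem 2. Here we do not normalize the kernel, since its total mass can be absorbed in the birth rates.

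**Proposition 5.1.** *Let $q$ be separating and $n\ge2$. There are a nonempty open set $\mathcal U$ of rates, $\kappa>0$ and $R_0$ such that the $n$ species coexist whenever the rates lie in $\mathcal U$, $R\ge R_0$, and the kernel $p\geq 0$ satisfies*

$$\sum_x\big|p(x)-q(x)-\chi^{-1}\varphi_R(x)\big|\le\kappa .$$

Fix the constants of Section 4, and call $(\delta_i\lambda_i,\delta_i)_{i\le n}$ the reference rates. Given an integer $m$, consider any $R\ge m$, any rates within $1/m$ of the reference rates, and any kernel within $1/m$ of $q+\chi^{-1}\varphi_R$ in $\ell^1$. Start from the empty configuration at time $-m$. Run the local process with $h_i\equiv\epsilon$ until time 0, and the multitype contact process afterward.

Let $(f_l,H_l)_{l\ge1}$ list all the pairs made of a function from a countable dense subset of $C_c(\mathbb R^d)$ and a cylinder event. For $(z,k)\in\mathbb Z\times\mathbb Z_+$ with $z+k$ even, consider

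$$\Phi_l(\eta)=R^{-d}\sum_xf_l(x/R-zLe_1)\,\mathbf 1\{\eta(x+\cdot)\in H_l\}.$$

Let $M_l$ be the Dynkin martingale of $\Phi_l(\eta_t)$ on the time interval $2kT+[-m,m]$, started from 0.

**Definition 5.2.** *The site $(z,k)$ is open if $\sup|M_l|\le1/m$ for all $l\le m$, and closed otherwise. It is good if, at some time in $2kT+[0,T]$, every species occupies at least $\chi\epsilon R^d|Q|/2$ sites of $R(zLe_1+Q)$.*

**Lemma 5.3.** *For large $m$, the following holds for all the choices of $R$, rates and kernel allowed above. Every open site at level $0$ is good. If $(z,k)$ is open and good, then $(z\pm1,k+1)$ are good.*

*Proof.* Otherwise, along a sequence $m\to\infty$, there are trajectories with an open site at which one of the assertions fails. Move this site to the origin of space and time. Along a subsequence, the switching time $-2kT$ is constant or tends to $-\infty$.

The rates are bounded and the site is open. Hence each $\Phi_l(\eta_t)$ is within $1/m$ of a Lipschitz function of $t$, whose Lipschitz constant depends only on $l$. Along a further subsequence, the empirical measures of all the cylinder events converge vaguely, locally uniformly in $t$. The limits have densities $\mu_{\xi,t}(H)\in[0,1]$. These are additive in $H$ and invariant under translations of $H$, so they define translation invariant probability measures.

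The long-range birth rate at a site is, up to $O(1/m)$, a constant times the density in a box of radius $R$. After the switching time, it therefore converges locally uniformly to the rate $\delta_ih_i(\xi,t)$ of Definition 4.1. All the other terms of the generator are cylinder functions. Since the martingales tend to 0, the limit solves the forward equation when integrated against any $f_l$. After a modification on null sets, it is thus a profile.

A good site gives a rich point in the limit. Conversely, a very rich point in the limit gives a good site for large $m$. This contradicts Proposition 4.2. $\square$

*Proof of Proposition 5.1.* Fix $m$ as in Lemma 5.3. For $l\le m$, the martingale $M_l$ has jumps of size $O(R^{-d})$ and total jump rate $O(R^d)$. Consider the exponential martingale associated with $\pm sR^dM_l$, stopped when $\pm M_l$ first exceeds $1/m$. For $s$ small but independent of $R$, its value when this happens is at least $e^{cR^d}$.

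There is $D$, independent of $R$, such that sites at distance more than $D$ involve flips in disjoint space-time regions. Their exponential martingales have no common jumps, so the product of these martingales has mean one. Taking a union over the indices and signs, any $j$ sites at mutual distance more than $D$ satisfy

$$P(\text{all $j$ sites are closed})\le\big(2m\,e^{-cR^d}\big)^j .$$

By Theorem 4.1 of [5], such a bound with base at most $6^{-4(2D+1)^2}$ implies that an infinite open oriented path starts at the origin with probability at least $19/20$. The condition on the base holds for large $R$. Apply this result downward from $(0,2k)$, declaring the sites below level 0 open. Together with Lemma 5.3, it gives

$$P\big((0,2k)\text{ is good}\big)\ge19/20\qquad\text{for all }k\ge0 .$$

At the first time that makes this site good, choose one particle of each species in $RQ$. These particles all survive for one more unit of time with probability $\exp(-\sum_i\delta_i)$. So the expected fraction of time during which all the species are present in $RQ$ stays bounded away from zero.

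The process is Feller and its law at time 0 is translation invariant. Any Cesàro limit $\mu$ is therefore stationary and translation invariant. It gives positive mass to the event $\Omega$ that all the species are present. The process cannot enter $\Omega$ from its complement, so by stationarity it almost surely does not leave $\Omega$. Hence $\mu(\cdot\,|\,\Omega)$ is also stationary and translation invariant. Under this measure every species has positive density, by the ergodic theorem. $\square$

To deduce Theorem 1, note that $p_{\theta,R}$ is proportional to $q_b+\chi(q_b)^{-1}\varphi_R$ when

$$2db\,\chi(q_b)=\theta/(1-\theta).$$

For small $\theta$, this equation has a solution $b\le\theta/(2d(1-\theta))$, by continuity and because $\chi\ge1$. The theorem follows from Propositions 3.1 and 5.1. $\square$

## 6. Proof of Theorem 2

The idea is to absorb most of the long-range part of the kernel into the rate function, and to repeat the construction at a larger scale. The next proposition shows that the rate function remains separating. The uniformity in $\alpha$ is essential, because later stages use larger ratios of speeds.

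**Proposition 6.1.** *Let $q$ be subcritical and $0<w<1/\chi$. Set $m=(1-w\chi)^{-1}$ and $q_R=q+w\varphi_R$. Then $q_R$ is subcritical and, as $R\to\infty$,*

$$\chi(q_R)\to m\chi,\qquad\sup_{\alpha>0}\big|\Gamma_{q_R}(\alpha)-m^3\,\Gamma_q(\alpha)\big|\to0 .$$

*In particular, if $q$ is separating, then so is $q_R$ for large $R$.*

*Proof.* Build a tree of $q$-families as follows. The cluster of each family carries a Poisson process of rate $w$ in its own time. From each point of this process, make an independent spatial jump with law $\varphi_R$ and place there the seed of a new family. The mean number of children is $w\chi<1$. The tree therefore has on average $m$ families and total area $m\chi$. Its total area $\mathcal A^*$ and its total number of attempts $N^*$ have finite second moments.

Run the families together, sowing a seed only if its parent particle is actually present. The result is a $q_R$-family. Say that two families *touch* if their clusters visit a common site, possibly at different times. Given everything except the jumps, the probability that two families of the tree touch tends to 0. If none do, nothing is lost. Thus $\chi(q_R)\le m\chi$ and $\chi(q_R)\to m\chi$.

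Now take two independent trees, with speeds 1 and $\alpha$ and with seeds as in (1). Write $\int$ for the expectation followed by the integration in (1). Let $G$ be the area occupied by the first tree when run alone, minus the area that it occupies when both trees are run together. Then $\int G=\Gamma_{q_R}(\alpha)$.

For a family $F$ of the first tree and a family $F'$ of the second, consider the set that $F$ loses when run with $F'$ alone. Add to its area the total area of the subtrees sown from it. Let $G^*$ be the sum of these quantities over all the pairs $(F,F')$. The sums over $F$ and over $F'$ each contribute a factor $m$, by translation invariance. The subtrees contribute a factor $1+wm\chi=m$. Hence

$$\int G^*=m^3\,\Gamma_q(\alpha).$$

Let $Z$ count the pairs $(e,F')$ in which $e$ is an attempt of the first tree and $F'$ is a family of the second tree whose cluster covers $e$. Both $|G|$ and $G^*$ are at most $\mathcal A^*Z$. Let $\mathcal B$ be the event that at least two pairs of families touch, counting the pairs within each tree as well. If $Z\geq 1$ and $\mathcal B$ fails, then a single pair $(F,F')$ interacts and $G=G^*$. Therefore

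$$\big|\Gamma_{q_R}(\alpha)-m^3\,\Gamma_q(\alpha)\big|\le2\int\mathcal A^*Z\,\mathbf 1_{\mathcal B}.\tag{12}$$

To evaluate the right-hand side, sum over the attempts $e$ of the first tree and the families $F'$ of the second. Then integrate over the points of the cluster of $F'$, in its own time, translating the second tree so that the chosen point coincides with $e$. The event $\mathcal B$ concerns only visited sites, so the resulting expression does not depend on $\alpha$. Without the indicator, it equals $m\chi E[N^*\mathcal A^*]<\infty$.

Condition on everything except the jumps. There are finitely many pairs of families other than the pair made of $F'$ and the family of $e$. For each of them, the relative position contains an independent jump with law $\varphi_R$, so the pair touches with probability tending to 0. By dominated convergence, the right-hand side of (12) tends to 0. $\square$

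We now construct the kernel. Let $q^{(1)}=q_b$, with $b$ as in Proposition 3.1. Suppose that $n\ge2$ and that $q^{(n-1)}$ is separating, and write $\chi^{(k)}=\chi(q^{(k)})$. Apply Proposition 5.1 to $q^{(n-1)}$ with $n$ species. This gives an open set $\mathcal U_n$, a tolerance $\kappa_n$ and a minimal range. Choose

$$\gamma_n=\min(1/4,\ \kappa_n/5),\qquad w_n=(1-\gamma_n)/\chi^{(n-1)} .$$

By Proposition 6.1, we can take $R_n$ above the minimal range and so large that

$$q^{(n)}=q^{(n-1)}+w_n\varphi_{R_n}$$

is separating and $\chi^{(n)}\ge\chi^{(n-1)}/(2\gamma_n)\ge2\chi^{(n-1)}$. This completes the induction step.

Let $p=\lim_nq^{(n)}$. This function is symmetric, and it is summable because

$$\sum_{k>n}w_k\le\sum_{k\ge n}\frac1{\chi^{(k)}}\le\frac2{\chi^{(n)}}\le4\gamma_n .$$

For every $n\ge2$,

$$\sum_x\Big|p(x)-q^{(n-1)}(x)-\frac{\varphi_{R_n}(x)}{\chi^{(n-1)}}\Big|\le\gamma_n+4\gamma_n\le\kappa_n .$$

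By Proposition 5.1, $n$ species coexist for the kernel $p$ and all the rates in $\mathcal U_n$. Normalizing $p$ only multiplies the birth rates by a constant. This proves Theorem 2. $\square$
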